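\documentclass[reqno,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{A short proof of the Eyring--Kramers law for the\\
stochastic Allen--Cahn equation in dimension two}
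\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Galerkin approximations of the Wick-renormalised Allen--Cahn
equation on a two-dimensional torus of side $L<2\pi$, with noise of strength
$\sqrt\eps$. Berglund, Di Ges\`u and Weber proved that the mean transition time
between the two stable states obeys an Eyring--Kramers law, uniformly in the
cut-off. We give a short proof of their theorem. For fixed transversal
fluctuations, the interaction is a quadratic form in two real variables, the
mean of the field and $\sqrt\eps$. One bound on the lowest eigenvalue of this
random form, which involves no small parameter, reduces the theorem to
one-dimensional Laplace asymptotics. The argument also improves the error in the
upper bound from $\sqrt\eps$ to $\eps$.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/}
60H15, 35K57 (primary), 81S20, 82C28 (secondary).}

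\section{Introduction}
\label{sec_intro}

A gradient diffusion in a double-well potential with weak noise changes wells
only rarely. The Eyring--Kramers law expresses the mean waiting time as an
exponential of the barrier height, multiplied by a prefactor built from the
Hessians at the minimum and at the saddle. In finite dimension, Bovier, Eckhoff,
Gayrard and Klein \cite{BEGK} derived it from potential theory. Their approach
was extended in \cite{Barret,BG} to the Allen--Cahn equation
\begin{equation}
\label{eq:AC}
 \partial_t\phi=\Delta\phi+\phi-\phi^3+\sqrt{2\eps}\,\xi
\end{equation}
on an interval, where $\xi$ is space-time white noise. See \cite{BrDG} for a
recent spectral treatment of such one-dimensional equations.

In dimension two, the cubic term in \eqref{eq:AC} has to be Wick-renormalised
\cite{DPD}, and the potential is then no longer bounded below uniformly in the
ultraviolet cut-off $N$. Berglund, Di Ges\`u and Weber
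\cite[Theorem~2.3]{BDW} showed that an Eyring--Kramers law nevertheless holds
uniformly in $N$, with a Carleman--Fredholm determinant as prefactor. Tsatsoulis
and Weber \cite{TW} used this result to treat the limiting equation with
deterministic initial data.

The proof in \cite{BDW} consists of upper and lower bounds on a capacity and on
a partition function. It moves between four Gaussian reference measures, one of
which depends on the mean of the field. It also runs Nelson's argument
\cite{Nelson} twice, the second time with a cut-off and exponents tuned to
$\eps$ and to the mean. Later work on these integrals relies on the
Bou\'e--Dupuis formula, following \cite{BaGu}. This route is outlined in
\cite[Section~3.4]{Berglund}. Barashkov and Laarne \cite{BL} follow it to
compute, in dimensions two and three and with relative error $\cO(\eps)$, the
ratio of the integral over mean-zero fields to the partition function. Gess,
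Seong and Tsatsoulis \cite{GST} expand the invariant measure to all orders. The
variational method reaches further than ours, but it needs stochastic control
and product estimates in spaces of distributions.

The aim of this note is to prove the theorem of \cite{BDW} with one Gaussian
measure and one parameter-free estimate. Write $\phi=m+\sigma X$, where $m$ is
the mean of $\phi$ and $\sigma=\sqrt\eps$. The renormalised quartic term is
homogeneous in $(m,\sigma)$, and its part of order $m^3\sigma$ integrates to
zero. After division by $\eps$, the interaction between $m$ and $X$ is therefore
a \emph{quadratic form} $w(m,\sigma)$, whose three coefficients depend on $X$
only. If $S$ is the norm of this form and $R$ is the negative part of its lowest
eigenvalue, then
\begin{equation}
\label{eq:sandwich}
 -(m^2+\sigma^2)R\le w(m,\sigma)\le(m^2+\sigma^2)S
 \qquad\text{for all }(m,\sigma)\in\R^2\;.
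\end{equation}
We show that $S^4$ and $\e^{R^2}$ have bounded expectation, uniformly in $N$.
With this in hand, we integrate over $m$ first, for fixed $X$, and average over
$X$ last. Near the saddle, $m^2+\sigma^2$ is of order $\eps$, and
\eqref{eq:sandwich} gives both bounds on the capacity. Near the wells, one
Taylor expansion gives both bounds on the partition function. There is no change
of mass, no recentring of the field and no splitting into small and large
fields.

Much of the framework is borrowed. From \cite{BDW} we take the reduction to a
capacity and a partition function, and the splitting into mean and fluctuations
combined with a completion of squares, which goes back to \cite{BFG}. The use of
Gaussian expectations in this context comes from \cite{DGLP,BDW}. The test
function and the bound along straight lines for the capacity are those of
\cite{BEGK}. The estimate on $R$ is Nelson's comparison with a lower cut-off,
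phrased in terms of moments (see \cite[Section~4.3.1]{Topics} for the usual
version). What we add is to apply this comparison once, to the whole quadratic
form, and to exchange the order of integration. No estimate from \cite{BDW} is
used. Beyond elementary inequalities, we quote only finite-dimensional potential
theory, Laplace's method on the real line and the Hausdorff--Young inequality.

Section~\ref{sec_results} states the theorem, and Section~\ref{sec_pot} reduces
it to two estimates. The quadratic form is studied in Section~\ref{sec_form},
and the two estimates are proved in Section~\ref{sec_bounds}.
Appendix~\ref{sec_Wick} proves the standard facts on Wick powers that we need.

\section{Results}
\label{sec_results}

Let $\T^2=\R^2/(L\Z)^2$ with $0<L<2\pi$. For $k\in\Z^2$ put
$|k|=\max\{|k_1|,|k_2|\}$ and
\[
 \lambda_k=(2\pi/L)^2(k_1^2+k_2^2)-1\;,\qquad \nu_k=\lambda_k+3\;.
\]
Thus $\lambda_0=-1$, and $\lambda_k\ge\lambda_*|k|^2$ for $k\ne0$, where
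$\lambda_*=(2\pi/L)^2-1>0$. We use the real orthonormal Fourier basis $(e_k)$ of
$L^2(\T^2)$, with $e_0=1/L$ and one cosine and one sine for each pair $\pm k$.
Let $E_N$ be the span of $(e_k)_{|k|\le N}$, with the $L^2$ scalar product, and
let $P_N$ be the orthogonal projection on $E_N$. The Galerkin approximation of
the renormalised equation is
\begin{equation}
\label{eq:Galerkin}
 \partial_t\phi=\Delta\phi+(1+3\eps C_N)\phi-P_N\phi^3+\sqrt{2\eps}\,P_N\xi\;,
 \qquad C_N=\frac1{L^2}\sum_{|k|\le N}\frac1{|\lambda_k|}\;.
\end{equation}
This is the diffusion
$\mathrm d\phi=-\nabla V_N(\phi)\dd t+\sqrt{2\eps}\dd W_t$ on $E_N$ with
potential
\begin{equation}
\label{eq:VN}
 V_N(\phi)=\int_{\T^2}\Bigl[\frac12|\nabla\phi|^2-\frac12\phi^2
 +\frac14H_4(\phi,\eps C_N)\Bigr]\dd x\;,
\end{equation}
where the $H_n$ are the Hermite polynomials \eqref{eq:Hermite}. We write
$\bar\phi=L^{-2}\int\phi$ and $\phi_\perp=\phi-\bar\phi$, and use the Sobolev
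norm $\|\sum\psi_ke_k\|_{H^s}^2=\sum(1+|k|^2)^s\psi_k^2$.

\begin{definition}
\label{def:AB}
Given $\delta\in(0,1)$, $s<0$ and $r\ge2/\sqrt{\lambda_*}$, let $D_\perp$ be the
closed centred ball of radius $r\sqrt{\eps\log(\eps^{-1})}$ in $H^s(\T^2)$, and
set
\[
 A=\{\phi\colon|\bar\phi+1|\le\delta,\ \phi_\perp\in D_\perp\}\;,\qquad
 B=\{\phi\colon|\bar\phi-1|\le\delta,\ \phi_\perp\in D_\perp\}\;.
\]
\end{definition}

These are the sets of \cite[Definition~2.1]{BDW}, with an explicit threshold in
place of the condition that $r$ be large. An equivalent norm on $H^s$ would only
change this threshold. We keep the names $A$ and $B$ for their intersections
with $E_N$. Let $\tau_B$ be the first-hitting time of $B$ for
\eqref{eq:Galerkin}. As in \cite{BDW}, the initial law $\mu_N$ is the normalised
equilibrium measure on $\partial A$, recalled in Section~\ref{sec_pot}. For
$1\le N\le\infty$, set
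\begin{equation}
\label{eq:KN}
 K_N=\frac{2\pi}{|\lambda_0|}\Biggl(\prod_{|k|\le N}\frac{|\lambda_k|}{\nu_k}
 \exp\Bigl\{\frac{\nu_k-\lambda_k}{|\lambda_k|}\Bigr\}\Biggr)^{1/2}.
\end{equation}

\begin{theorem}
\label{thm:main}
There exist $\eps_0,c>0$, depending only on $L,\delta,s,r$, such that for all
$0<\eps\le\eps_0$ and all $N\ge1$,
\begin{equation}
\label{eq:main}
 K_N\e^{L^2/4\eps}\,[1-c\eps]\le\E^{\mu_N}[\tau_B]\le
 K_N\e^{L^2/4\eps}\,[1+c\eps]\;.
\end{equation}
Moreover $K_N\to K_\infty\in(0,\infty)$, and therefore
\begin{equation}
\label{eq:mainlim}
 K_\infty\e^{L^2/4\eps}\,[1-c\eps]\le\liminf_{N\to\infty}\E^{\mu_N}[\tau_B]
 \le\limsup_{N\to\infty}\E^{\mu_N}[\tau_B]\le
 K_\infty\e^{L^2/4\eps}\,[1+c\eps]\;.
\end{equation}
\end{theorem}

\begin{remark}
The number $L^2/4$ is the barrier $V(0)-V(-1)$ of the unrenormalised potential
$V$. Hence \eqref{eq:mainlim} contains \cite[Theorem~2.3]{BDW}, whose upper
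bound has the factor $1+c_+\sqrt\eps$. That the error should be of order $\eps$
was predicted in \cite[Remark~2.8]{BDW}.
\end{remark}

Separating the mode $k=0$ in \eqref{eq:KN} gives
\begin{equation}
\label{eq:FN}
 K_N=\sqrt2\,\pi F_N\;,\qquad
 F_N=\e^{3/2}\prod_{0<|k|\le N}
 \biggl(\frac{\e^{3/\lambda_k}}{1+3/\lambda_k}\biggr)^{1/2}.
\end{equation}
Since $0\le x-\log(1+x)\le x^2/2$ for $x\ge0$ and $\sum\lambda_k^{-2}<\infty$,
we have $F_N\ge1$, and $F_N$ increases to a finite limit. It thus remains to
prove \eqref{eq:main}. From now on $\eps\le1$ is small, and the constants
implicit in $\lesssim$ and $\cO(\cdot)$ are deterministic and depend only on
$L,\delta,s,r$.

\section{Input from potential theory}
\label{sec_pot}

For fixed $N$, the potential $V_N$ is a polynomial with quartic growth. The
diffusion is therefore recurrent, and reversible for the finite measure
$\e^{-V_N/\eps}\dd\phi$, whose mass we denote by $\cZ_N$. Let
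\[
 \cE(f,g)=\eps\int_{E_N}\nabla f\cdot\nabla g\;\e^{-V_N/\eps}\dd\phi\;,
 \qquad h(\phi)=\mathbb P^\phi\{\tau_A<\tau_B\}\;.
\]
We use the following classical facts; see \cite{BEGK} and
\cite[Chapter~7, in particular Corollary~7.30]{BdH}. The function $h$ is
continuous, and smooth outside $A\cup B$. It satisfies the Dirichlet principle
\begin{equation}
\label{eq:Dirichlet}
 \capa_A(B):=\cE(h,h)=\min\bigl\{\cE(f,f)\colon f\in H^1(\e^{-V_N/\eps}\dd\phi),
 \ f|_A=1,\ f|_B=0\bigr\}\;.
\end{equation}
There is a probability measure $\mu_N$ on $\partial A$, the normalised
equilibrium measure, such that $\cE(h,g)=\capa_A(B)\int g\dd\mu_N$ for all
continuous $g\in H^1(\e^{-V_N/\eps}\dd\phi)$ vanishing on $B$. Finally,
\begin{equation}
\label{eq:magic}
 \E^{\mu_N}[\tau_B]=\frac1{\capa_A(B)}\int_{E_N}h\,\e^{-V_N/\eps}\dd\phi\;.
\end{equation}
The edges of $A$ and $B$ cause no difficulty. Both sets are compact convex
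bodies, so all their boundary points are regular, and \eqref{eq:magic} is just
the evaluation of $\cE(h,g)$ for $g(\phi)=\E^\phi[\tau_B]$ in two ways (see
\cite{FOT} for the general theory).

The map $\phi\mapsto-\phi$ preserves $V_N$ and exchanges $A$ and $B$. Hence
$h(\phi)+h(-\phi)=1$, and \eqref{eq:magic} becomes
\begin{equation}
\label{eq:ratio}
 \E^{\mu_N}[\tau_B]=\frac{\cZ_N}{2\capa_A(B)}\;.
\end{equation}
Set $\Pi_N=\prod_{0<|k|\le N}\sqrt{2\pi\eps/\lambda_k}$. By \eqref{eq:FN} and
\eqref{eq:ratio}, the bounds \eqref{eq:main} follow from the two estimates
\begin{align}
\label{eq:cap}
 \capa_A(B)&=\sqrt{\frac{\eps}{2\pi}}\;\Pi_N\,[1+\cO(\eps)]\;,\\
\label{eq:Z}
 \cZ_N&=2\sqrt{\pi\eps}\;\Pi_N\,F_N\,\e^{L^2/4\eps}\,[1+\cO(\eps)]\;.
\end{align}

\section{Decomposition of the potential}
\label{sec_form}

We first express integrals against $\e^{-V_N/\eps}$ in terms of a random
quadratic form. We then prove Proposition~\ref{prop:key}, which controls this
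form uniformly in $N$.

\subsection{The interaction as a quadratic form}

Let $(g_k)_{k\ne0}$ be independent standard Gaussian variables. We write $\bP$
and $\bE$ for their law and expectation, and $\|\cdot\|_p$ for the norm of
$L^p(\bP)$. For $N\ge0$, define
\begin{equation}
\label{eq:XU}
 X_N=\sum_{0<|k|\le N}\frac{g_k}{\sqrt{\lambda_k}}\,e_k\;,\qquad
 U_{n,N}=\int_{\T^2}H_n(X_N(x),C_N)\dd x\;,
\end{equation}
and, for $(m,\sigma)\in\R^2$,
\begin{equation}
\label{eq:w}
 q(m)=L^2\Bigl(\frac{m^4}4-\frac{m^2}2\Bigr)\;,\qquad
 w_N(m,\sigma)=\frac32\,m^2\,U_{2,N}+m\sigma\,U_{3,N}
 +\frac14\,\sigma^2\,U_{4,N}\;.
\end{equation}

\begin{lemma}
\label{lem:dec}
Let $\sigma=\sqrt\eps$. For every measurable $f\ge0$ on $E_N$,
\begin{equation}
\label{eq:dec}
 \int_{E_N}f\,\e^{-V_N/\eps}\dd\phi
 =L\,\Pi_N\,\bE\int_\R f(m+\sigma X_N)\,\e^{-q(m)/\eps-w_N(m,\sigma)}\dd m\;.
\end{equation}
\end{lemma}

\begin{proof}
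Insert $\phi=m+\sigma X_N$ in \eqref{eq:VN} and use the identity
\[
 H_4(m+\sigma x,\sigma^2a)=m^4+4m^3\sigma x+6m^2\sigma^2H_2(x,a)
 +4m\sigma^3H_3(x,a)+\sigma^4H_4(x,a)\;.
\]
As $\int X_N=0$, we get
$V_N(\phi)/\eps=q(m)/\eps+\frac12\sum_{0<|k|\le N}g_k^2+w_N(m,\sigma)$. The
coordinates of $\phi$ in the basis $(e_k)$ are $Lm$ and
$\sqrt{\eps/\lambda_k}\,g_k$, and \eqref{eq:dec} is the corresponding change of
variables.
\end{proof}

\subsection{Uniform bounds on the quadratic form}

Define
\[
 S_N=\max_{m^2+\sigma^2=1}|w_N(m,\sigma)|\;,\qquad
 R_N=\max\Bigl\{0,\,-\min_{m^2+\sigma^2=1}w_N(m,\sigma)\Bigr\}\;.
\]
These random variables do not depend on $\eps$. By homogeneity,
\eqref{eq:sandwich} holds for $w_N$, $R_N$ and $S_N$.

\begin{prop}
\label{prop:key}
We have $\sup_N\bE[S_N^4]<\infty$ and $\sup_N\bE[\e^{R_N^2}]<\infty$.
\end{prop}

\begin{proof}
For $0\le M\le N$, let $\Delta_{M,N}$ be the maximum of $|w_N-w_M|$ on the unit
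circle. By Lemma~\ref{lem:Wick}, for every even $p\ge2$,
\begin{equation}
\label{eq:Delta}
 \|\Delta_{M,N}\|_p\lesssim p^2(M+1)^{-1/4}\;.
\end{equation}
The form $w_0$ is deterministic, so the case $M=0$, $p=4$ proves the first
claim.

For the second claim we start from the polynomial identity
\begin{multline*}
 \frac32m^2H_2(x,a)+m\sigma H_3(x,a)+\frac14\sigma^2H_4(x,a)\\
 =\frac{x^2}6(3m+\sigma x)^2+\frac{\sigma^2}{12}(x^2-9a)^2
 -3am\sigma x-\frac32am^2-6a^2\sigma^2\;.
\end{multline*}
Substitute $X_M$ for $x$ and $C_M$ for $a$, and integrate over $\T^2$. The term
linear in $x$ disappears, so $w_M\ge-L^2(\frac32C_M+6C_M^2)$ on the unit circle.
Since $C_M\lesssim\log(M+2)$, we obtain
\[
 R_N\lesssim\log^2(M+2)+\Delta_{M,N}\qquad\text{for all }0\le M\le N\;.
\]
Given an even $p$, choose $M=\min\{N,p^8\}$. Then either $\Delta_{M,N}=0$, or
$\|\Delta_{M,N}\|_p\lesssim1$ by \eqref{eq:Delta}. Hence
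$\|R_N\|_p\le c_1\log^2p$, with $c_1$ independent of $N$ and $p$. Using
$j!\ge(j/\e)^j$, we conclude that
\[
 \bE[\e^{R_N^2}]=1+\sum_{j\ge1}\frac{\|R_N\|_{2j}^{2j}}{j!}
 \le1+\sum_{j\ge1}\biggl(\frac{\e\,c_1^2\log^4(2j)}{j}\biggr)^j<\infty\;.
 \qedhere
\]
\end{proof}

\section{Bounds on the expected transition time}
\label{sec_bounds}

We now prove \eqref{eq:cap} and \eqref{eq:Z}. In both cases we estimate the
integral over $m$ in \eqref{eq:dec} for fixed $X_N$, with an error that is
integrable by Proposition~\ref{prop:key}. We drop the index $N$ from $X$, $U_n$,
$w$, $R$ and $S$. Throughout, $\sigma=\sqrt\eps$, and $w$ without arguments
means $w(m,\sigma)$.

\subsection{One-dimensional Laplace asymptotics}

Let $\rho=1-\delta$. We use two averages over $m$, one concentrated at the
saddle and one at the wells:
\[
 \av f_0=\frac1J\int_{-\rho}^\rho f(m)\,\e^{q(m)/\eps}\dd m\;,\qquad
 \av f_1=\frac1I\int_\R f(m)\,\e^{-q(m)/\eps}\dd m\;,
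\]
where $J$ and $I$ are such that $\av1_0=\av1_1=1$. Neither average depends on
$N$. On $[-\rho,\rho]$, the function $q$ has a unique maximum $q(0)=0$, with
$q''(0)=-L^2$. On $\R$, it has minima $q(\pm1)=-L^2/4$, with $q''(\pm1)=2L^2$.
Laplace's method \cite[Chapter~3]{Olver} gives
\begin{equation}
\label{eq:Laplace}
 J=\frac{\sqrt{2\pi\eps}}L\,[1+\cO(\eps)]\;,\qquad
 I=\frac{2\sqrt{\pi\eps}}L\,\e^{L^2/4\eps}\,[1+\cO(\eps)]\;,\qquad
 \av f_1=f(1)+\cO(\eps)\;.
\end{equation}
The last relation holds for any fixed smooth even $f$ with
$|f(m)|\le\e^{a(1+m^4)}$ for some $a$. Its implicit constant depends on $f$, and
we will apply it to three explicit functions.

Set $b=L^2/8$. Since $q(m)\le-2bm^2$ on $[-1,1]$, we have for small $\eps$
\[
 \av{\e^{bm^2/\eps}}_0\le\frac1J\int_\R\e^{-bm^2/\eps}\dd m=2+\cO(\eps)\le3\;.
\]
Jensen's inequality, for the logarithm and for the concave function
$y\mapsto y^{\eps u/b}$, then yields
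\begin{equation}
\label{eq:saddle}
 \av{m^2+\eps}_0\le\kappa\eps\;,\qquad
 \av{\e^{u(m^2+\eps)}}_0\le\e^{\kappa\eps u}\quad\text{for }0\le u\le b/\eps\;,
\end{equation}
where $\kappa=1+b^{-1}\log3$.

\subsection{Bounds on the capacity}

\begin{prop}
\label{prop:cap}
The capacity satisfies \eqref{eq:cap}.
\end{prop}

\begin{proof}
Let $\Gamma=\eps\Pi_N/(LJ)$ and $\Omega=\{\sigma X\in D_\perp\}$. By
\eqref{eq:Laplace}, it suffices to prove that
$\capa_A(B)=\Gamma\,[1+\cO(\eps)]$. We first show that
\begin{equation}
\label{eq:twosided}
 \bE\biggl[\frac{1_\Omega}{\av{\e^{w}}_0}\biggr]
 \le\frac{\capa_A(B)}\Gamma\le\bE\bigl[\av{\e^{-w}}_0\bigr]\;.
\end{equation}
For the upper bound, use $f(\phi)=\chi(\bar\phi)$ in \eqref{eq:Dirichlet}, where
$\chi$ is continuous, equal to $1$ on $(-\infty,-\rho]$ and to $0$ on
$[\rho,\infty)$, and $\chi'=-J^{-1}\e^{q/\eps}$ in between. Then
$|\nabla f|^2=L^{-2}\chi'(\bar\phi)^2$, and \eqref{eq:dec} gives
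$\cE(f,f)=\Gamma\,\bE[\av{\e^{-w}}_0]$.

For the lower bound, note that on $\Omega$ the function
$\eta(m)=h(m+\sigma X)$ satisfies $\eta(-\rho)=1$ and $\eta(\rho)=0$. By the
Cauchy--Schwarz inequality,
\[
 1\le J\,\av{\e^{w}}_0\int_{-\rho}^\rho\eta'(m)^2\,\e^{-q(m)/\eps-w}\dd m\;.
\]
Since $|\nabla h(m+\sigma X)|^2\ge L^{-2}\eta'(m)^2$, applying \eqref{eq:dec} to
$\eps|\nabla h|^2$ completes the proof of \eqref{eq:twosided}.

It remains to estimate the two sides of \eqref{eq:twosided}. For $|m|\le\rho$ we
have $m^2+\eps\le2$, so \eqref{eq:sandwich} gives
$\e^{-w}\le\e^{(m^2+\eps)R}\le1+(m^2+\eps)R\,\e^{2R}$. By \eqref{eq:saddle} and
Proposition~\ref{prop:key},
\[
 \bE\bigl[\av{\e^{-w}}_0\bigr]\le1+\kappa\eps\,\bE[R\,\e^{2R}]=1+\cO(\eps)\;.
\]
Next, $1/\av{\e^w}_0\ge1-\kappa\eps S$. If $\eps S\le b$, this follows from
\eqref{eq:sandwich} and \eqref{eq:saddle} with $u=S$. If $\eps S>b$, the
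right-hand side is negative, because $\kappa b>1$. The left-hand side of
\eqref{eq:twosided} is therefore at least
$1-\bP(\Omega^c)-\kappa\eps\,\bE[S]$, and $\bE[S]\lesssim1$.

Finally, $\frac14\lambda_*\|X\|_{H^s}^2=\sum_{0<|k|\le N}a_kg_k^2$, where
$a_k=\lambda_*(1+|k|^2)^s/(4\lambda_k)\le\frac14$. The $a_k$ are summable over
$k\ne0$ because $s<0$. Markov's inequality and $\lambda_*r^2/4\ge1$ give
\[
 \bP(\Omega^c)\le\eps^{\lambda_*r^2/4}\prod_{k\ne0}(1-2a_k)^{-1/2}\lesssim\eps\;.
 \qedhere
\]
\end{proof}

\subsection{Bounds on the partition function}

\begin{prop}
\label{prop:Z}
The partition function satisfies \eqref{eq:Z}.
\end{prop}

\begin{proof}
By \eqref{eq:dec}, we have $\cZ_N=L\,\Pi_N\,I\,\bE[\av{\e^{-w}}_1]$. In view of
\eqref{eq:Laplace} and $F_N\ge1$, it suffices to show that
$\bE[\av{\e^{-w}}_1]=F_N+\cO(\eps)$. The constant $F_N$ comes from the value of
$w$ at $(1,0)$. Indeed, $U_2=\sum_{0<|k|\le N}(g_k^2-1)/\lambda_k-1$, so that
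\begin{equation}
\label{eq:det}
 \bE\bigl[\e^{-w(1,0)}\bigr]=\bE\bigl[\e^{-3U_2/2}\bigr]=F_N\;.
\end{equation}
Consider the difference
\[
 v=w(m,\sigma)-w(1,0)=\frac32(m^2-1)\,U_2+m\sigma\,U_3+\frac14\eps\,U_4\;.
\]
The coefficients of a quadratic form are controlled by its norm, so
$|U_n|\lesssim S$. Moreover, $\av m_1=0$ by symmetry and
$\av{m^2-1}_1=\cO(\eps)$ by \eqref{eq:Laplace}. Hence
\begin{equation}
\label{eq:v}
 |\av v_1|\lesssim\eps S\;,\qquad
 v^2\lesssim\bigl[(m^2-1)^2+\eps(m^2+1)\bigr]S^2\;.
\end{equation}
By \eqref{eq:sandwich}, both $-w(m,\sigma)$ and $-w(1,0)$ are at most
$(m^2+1)R\le\frac12(m^2+1)^2+\frac12R^2$. Taylor's formula therefore gives, for
all $m\in\R$,
\[
 \bigl|\e^{-w}-\e^{-w(1,0)}(1-v)\bigr|\le v^2\,\e^{(m^2+1)^2/2}\,\e^{R^2/2}\;.
\]
We average this over $m$. By \eqref{eq:Laplace},
\[
 \bigl\langle(m^2-1)^2\,\e^{(m^2+1)^2/2}\bigr\rangle_1\lesssim\eps\;,\qquad
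 \bigl\langle(m^2+1)\,\e^{(m^2+1)^2/2}\bigr\rangle_1\lesssim1\;.
\]
Together with \eqref{eq:v} and $\e^{-w(1,0)}\le\e^R\lesssim\e^{R^2/2}$, this
yields
\[
 \bigl|\av{\e^{-w}}_1-\e^{-w(1,0)}\bigr|\lesssim\eps\,(S+S^2)\,\e^{R^2/2}\;.
\]
The expectation of the right-hand side is $\cO(\eps)$, by the Cauchy--Schwarz
inequality and Proposition~\ref{prop:key}. The claim now follows from
\eqref{eq:det}.
\end{proof}

Inserting Propositions~\ref{prop:cap} and~\ref{prop:Z} in \eqref{eq:ratio} gives
$\E^{\mu_N}[\tau_B]=\sqrt2\,\pi F_N\,\e^{L^2/4\eps}\,[1+\cO(\eps)]$. By
\eqref{eq:FN}, this proves Theorem~\ref{thm:main}.

\appendix

\section{Hermite polynomials and Wick powers}
\label{sec_Wick}

The material of this appendix is standard, and we include proofs for
completeness. We need only the Hermite polynomials $H_0=1$, $H_1=x$ and
\begin{equation}
\label{eq:Hermite}
 H_2(x,a)=x^2-a\;,\qquad H_3(x,a)=x^3-3ax\;,\qquad H_4(x,a)=x^4-6ax^2+3a^2\;.
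\end{equation}
They satisfy $\partial_xH_n=nH_{n-1}$ and
$(x\partial_x-a\partial_x^2)H_n=nH_n$.

Let $\cH_n$ be the space of polynomials $P$ in the variables
$(g_k)_{0<|k|\le N}$ such that $\sum_k(g_k\partial_k-\partial_k^2)P=nP$. For
$P\in\cH_n$ and any polynomial $Q$, Gaussian integration by parts gives
\begin{equation}
\label{eq:IBP}
 n\,\bE[PQ]=\bE[\nabla P\cdot\nabla Q]\;.
\end{equation}
In particular, $\cH_0$ consists of the constants. Differentiating the defining
equation shows that $\partial_k$ maps $\cH_n$ to $\cH_{n-1}$. If $Y$ and $Y'$
are linear in the $g_k$, then $H_n(Y,\bE[Y^2])\in\cH_n$, and \eqref{eq:IBP}
gives by induction
\begin{equation}
\label{eq:cov}
 \bE\bigl[H_n(Y,\bE[Y^2])\,H_n(Y',\bE[Y'^2])\bigr]=n!\;\bE[YY']^n\;.
\end{equation}
The next lemma is a special case of Nelson's hypercontractivity. The proof by
integration by parts is a known one; compare \cite[Section~2.7]{NP}.

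\begin{lemma}[Equivalence of moments]
\label{lem:moments}
If $P\in\cH_n$ and $p\ge2$ is even, then $\|P\|_p\le(p-1)^{n/2}\|P\|_2$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By \eqref{eq:IBP} with
$Q=P^{p-1}$, and by the inequalities of H\"older and Minkowski,
\[
 n\|P\|_p^p=(p-1)\,\bE\bigl[P^{p-2}|\nabla P|^2\bigr]
 \le(p-1)\,\|P\|_p^{p-2}\sum_k\|\partial_kP\|_p^2\;.
\]
By the induction hypothesis and \eqref{eq:IBP} with $Q=P$, the last sum is at
most $(p-1)^{n-1}\sum_k\|\partial_kP\|_2^2=(p-1)^{n-1}\,n\|P\|_2^2$.
\end{proof}

\begin{lemma}
\label{lem:Wick}
For $n\in\{2,3,4\}$, $0\le M\le N$ and even $p\ge2$,
\[
 \|U_{n,N}-U_{n,M}\|_p\lesssim p^2(M+1)^{-1/4}\;.
\]
\end{lemma}

\begin{proof}
We have $\bE[X_N(x)X_M(y)]=G_M(x-y)$, where
\[
 G_M(x)=\frac1{L^2}\sum_{0<|k|\le M}
 \frac{\e^{2\pi\mathrm i\,k\cdot x/L}}{\lambda_k}\;.
\]
Let $W_{n,M}=\int_{\T^2}H_n(X_M(x),G_M(0))\dd x\in\cH_n$. Since
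$C_M=G_M(0)+L^{-2}$ and $\int X_M=0$, the formulas \eqref{eq:Hermite} give
\[
 U_{2,M}=W_{2,M}-1\;,\qquad U_{3,M}=W_{3,M}\;,\qquad
 U_{4,M}=W_{4,M}-6L^{-2}W_{2,M}+3L^{-2}\;.
\]
By Lemma~\ref{lem:moments}, it is thus enough to show that
$\|W_{n,N}-W_{n,M}\|_2^2\lesssim(M+1)^{-1/2}$. The Hausdorff--Young inequality
gives
\[
 \|G_N-G_M\|_{L^4(\T^2)}\lesssim
 \Bigl(\sum_{|k|>M}|k|^{-8/3}\Bigr)^{3/4}\lesssim(M+1)^{-1/2}\;.
\]
As $G_0=0$, this also shows that all the $G_N$ are uniformly bounded in
$L^4(\T^2)$. By \eqref{eq:cov} and H\"older's inequality, which applies because
$n\le4$,
\begin{align*}
 \|W_{n,N}-W_{n,M}\|_2^2&=n!\,L^2\int_{\T^2}(G_N^n-G_M^n)\dd x\\
 &\lesssim\|G_N-G_M\|_{L^4}\bigl(\|G_N\|_{L^4}+\|G_M\|_{L^4}\bigr)^{n-1}
 \lesssim(M+1)^{-1/2}\;.\qedhere
\end{align*}
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BaGu}
N.~Barashkov and M.~Gubinelli.
A variational method for $\Phi^4_3$.
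{\em Duke Math. J.}, 169:3339--3415, 2020.

\bibitem{BL}
N.~Barashkov and P.~Laarne.
Eyring--Kramers law for the hyperbolic $\phi^4$ model.
arXiv:2410.03495, 2024.

\bibitem{Barret}
F.~Barret.
Sharp asymptotics of metastable transition times for one dimensional SPDEs.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51:129--166, 2015.

\bibitem{Berglund}
N.~Berglund.
An introduction to singular stochastic PDEs: Allen--Cahn equations,
metastability and regularity structures.
arXiv:1901.07420, 2019.

\bibitem{Topics}
N.~Berglund.
Topics in Gaussian Wiener chaos expansion.
arXiv:2605.14630, 2026.

\bibitem{BDW}
N.~Berglund, G.~Di~Ges\`u, and H.~Weber.
An Eyring--Kramers law for the stochastic Allen--Cahn equation in dimension two.
{\em Electron. J. Probab.}, 22, no.~41, 2017. arXiv:1604.05742.

\bibitem{BFG}
N.~Berglund, B.~Fernandez, and B.~Gentz.
Metastability in interacting nonlinear stochastic differential equations:
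I. From weak coupling to synchronization.
{\em Nonlinearity}, 20:2551--2581, 2007.

\bibitem{BG}
N.~Berglund and B.~Gentz.
Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and
beyond.
{\em Electron. J. Probab.}, 18, no.~24, 2013.

\bibitem{BdH}
A.~Bovier and F.~den Hollander.
{\em Metastability: A Potential-Theoretic Approach}.
Springer, 2015.

\bibitem{BEGK}
A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein.
Metastability in reversible diffusion processes I. Sharp asymptotics for
capacities and exit times.
{\em J. Eur. Math. Soc.}, 6:399--424, 2004.

\bibitem{BrDG}
M.~Brooks and G.~Di~Ges\`u.
Eyring--Kramers asymptotics for infinite-dimensional stochastic gradient
systems.
arXiv:2606.16083, 2026.

\bibitem{DPD}
G.~Da~Prato and A.~Debussche.
Strong solutions to the stochastic quantization equations.
{\em Ann. Probab.}, 31:1900--1916, 2003.

\bibitem{DGLP}
G.~Di~Ges\`u and D.~Le~Peutrec.
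Small noise spectral gap asymptotics for a large system of nonlinear diffusions.
{\em J. Spectr. Theory}, 7:939--984, 2017.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima, and M.~Takeda.
{\em Dirichlet Forms and Symmetric Markov Processes}.
De Gruyter, second edition, 2011.

\bibitem{GST}
B.~Gess, K.~Seong, and P.~Tsatsoulis.
Low temperature expansion for the Euclidean $\Phi^4_2$-measure.
arXiv:2404.14539, 2024.

\bibitem{Nelson}
E.~Nelson.
A quartic interaction in two dimensions.
In {\em Mathematical Theory of Elementary Particles}, pages 69--73.
MIT Press, 1966.

\bibitem{NP}
I.~Nourdin and G.~Peccati.
{\em Normal Approximations with Malliavin Calculus}.
Cambridge University Press, 2012.

\bibitem{Olver}
F.~W.~J.~Olver.
{\em Asymptotics and Special Functions}.
Academic Press, 1974.

\bibitem{TW}
P.~Tsatsoulis and H.~Weber.
Exponential loss of memory for the 2-dimensional Allen--Cahn equation with small
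noise.
{\em Probab. Theory Related Fields}, 177:257--322, 2020. arXiv:1808.04171.

\end{thebibliography}

\end{document}
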